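\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{\operatorname{rel}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title[Full Gabor frames by elementary methods]{An elementary proof of the existence and Balian--Low theorems for full Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Ma and Zheng proved that a repetitive aperiodic Delone set of finite local complexity carries a full Gabor frame with Schwartz windows exactly when its lower Beurling density exceeds one, and they proved the dual statement for Riesz sequences. We give a short, self-contained proof that works for every relatively separated set. Existence follows by pairing the set with a lattice and absorbing the displacements into the windows. The strict density inequalities follow from a dimension count and two linear changes of variables, and they hold for windows in Feichtinger's algebra. No groupoids, $C^*$-algebras, weak limits of sets or Wiener-type lemmas are used.
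\end{abstract}

\maketitle

\section{Introduction}

For $z=(x,\omega)\in\R^{2d}$, the time-frequency shift $\pi(z)$ acts on $L^2(\R^d)$ by
\[\pi(z)g(t)=e^{2\pi i\omega t}g(t-x).\]
A countable family $\{f_\lambda\}$ in $L^2(\R^d)$ is a \textit{frame} if $\sum_\lambda|\langle f,f_\lambda\rangle|^2\asymp\|f\|_2^2$ for $f\in L^2(\R^d)$. It is a \textit{Riesz sequence} if $\|\sum_\lambda c_\lambda f_\lambda\|_2\asymp\|c\|_2$ for $c\in\ell^2$. When the family consists of time-frequency shifts along a discrete set $\Lambda\subset\R^{2d}$, these properties are tied to the \textit{Beurling densities}
\[D^-(\Lambda)=\liminf_{R\to\infty}\inf_{z}\frac{|\Lambda\cap B(z,R)|}{\vol B(0,R)},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\sup_{z}\frac{|\Lambda\cap B(z,R)|}{\vol B(0,R)}.\]

The density theorem, which goes back to Ramanathan and Steger \cite{RS}, says that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ can be a frame only if $D^-(\Lambda)\ge1$, and a Riesz sequence only if $D^+(\Lambda)\le1$. Balian--Low type theorems say that the inequalities are strict when $g$ lies in Feichtinger's algebra $M^1(\R^d)$. They are usually deduced from stability under small dilations of $\Lambda$. Feichtinger and Kaiblinger \cite{FK} proved this stability for lattices by duality theory. Ascensi, Feichtinger and Kaiblinger \cite{AFK} treated non-uniform frames by pseudodifferential operators. Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR} covered Riesz sequences as well, using weak limits and a Wiener-type lemma. Quantitative bounds are due to Gr\"ochenig, Romero and Speckbacher \cite{GRS}, and Enstad and van Velthoven \cite{EV} recently reached nilpotent Lie groups by deforming the representation.

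The converse fails for a single window: some lattices of density greater than one admit no Gabor frame with a Schwartz window \cite{DLT,CP}. Liu, Ma and Zheng \cite{LMZ} obtained a converse in which the window may take finitely many values. Given a partition $\Lambda=\bigsqcup_{i=1}^n\Lambda_i$ and windows $\vec g=(g_1,\dots,g_n)$, they call
\[G_F(\Lambda,\vec g)=\{\pi(\lambda)g_i:\lambda\in\Lambda_i,\ 1\le i\le n\}\]
a \textit{full Gabor system}, and speak accordingly of \textit{full Gabor frames} and \textit{full Riesz sequences}. The bound $D^-(\Lambda)\ge1$ for such frames is due to Christensen, Deng and Heil \cite{CDH}.

The main theorem of \cite{LMZ} is the following statement in the case of a repetitive aperiodic Delone set of finite local complexity (FLC). We assume only that $\Lambda$ is \textit{relatively separated}, that is, the largest number $\rel(\Lambda)$ of its points in a translate of $[0,1]^{2d}$ is finite. Every Delone set has this property.

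\begin{thmA}[Theorem \ref{thm:existence}, Theorem \ref{thm:BL}]
Let $\Lambda\subset\R^{2d}$ be relatively separated.
\begin{enumerate}[label=(\roman*)]
\item There is a full Gabor frame on $\Lambda$ with windows in $\CS(\R^d)$ if and only if $D^-(\Lambda)>1$.
\item There is a full Riesz sequence on $\Lambda$ with windows in $\CS(\R^d)$ if and only if $D^+(\Lambda)<1$.
\end{enumerate}
\end{thmA}

As in \cite{LMZ}, the density conditions are shown to be necessary for all discrete sets and all windows in $M^1(\R^d)$.

The only earlier proof of existence that we know is the one in \cite{LMZ}. It bounds the dynamic asymptotic dimension of the tiling groupoid, derives strict comparison for a twisted groupoid $C^*$-algebra, and computes the trace of a Hilbert module. We do not reprove those operator-algebraic results, because Theorem~A does not need them. The vectors $\pi(\gamma)\psi$ and $\pi(\lambda)\pi(\gamma-\lambda)\psi$ agree up to a phase, so a Gabor system on a lattice can be moved to $\Lambda$ by changing its windows. The density hypothesis lets us keep $\gamma-\lambda$ bounded, and rounding then leaves finitely many windows. The ingredients are classical. The lattice systems come from \cite{DGM}, the pairing is an easy case of bounded displacement matching (compare \cite{Lac}), and the rounding is a jitter estimate (compare \cite{FS}). Shifts are also absorbed into windows in the multi-window frames of \cite{K} and \cite[Section 6]{LMZ}, where every window is placed at every point.

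For necessity, \cite{LMZ} adapts the argument of \cite{GOR} and quotes both its Wiener-type theorem and the non-strict density theorem. We keep the plan of \cite{FK,AFK,GOR}, which is to dilate and then apply the non-strict inequality, but we prove both steps directly. The non-strict inequality follows from the comparison principle of \cite{RS}, in a linear algebra form close to that of Pfander \cite{Pf}. Stability under dilation is the hard step in the earlier proofs. We dilate only the time variable, and the step then reduces to the identities \eqref{eq:frameid} and \eqref{eq:rieszid}, each of which is a linear substitution in an integral with one auxiliary variable. The idea of adjoining such a variable comes from Bellissard's work on magnetic spectra \cite{Bel}, and it is applied to Weyl operators and frame bounds in \cite{GRS}. Here it is applied to the analysis and synthesis operators themselves, so that no symbol calculus or spectral theory is required.

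\subsection*{Outline of the paper:} Section \ref{sec:prelim} contains three standard lemmas with their proofs. Section \ref{sec:existence} proves existence and Section \ref{sec:BL} proves necessity, which completes Theorem~A. Section \ref{sec:local} is a supplement. It recovers a feature of the construction in \cite{LMZ} that is not part of their theorem: on an aperiodic FLC Delone set, the partition can be read off from local patches.

\section{Preliminaries}\label{sec:prelim}

Constants implied by $\lesssim$ depend only on $d$.

\subsection{Time-frequency analysis}
Given a map $g\colon\Lambda\to L^2(\R^d)$, $\lambda\mapsto g_\lambda$, write
\[G(\Lambda,g)=\{\pi(\lambda)g_\lambda\}_{\lambda\in\Lambda},\qquad
C_{\Lambda,g}f=(\langle f,\pi(\lambda)g_\lambda\rangle)_{\lambda\in\Lambda},\qquad
C_{\Lambda,g}^*c=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g_\lambda.\]
A single function stands for a constant map. Full Gabor systems correspond to the maps with finitely many values. If $C_{\Lambda,g}\colon L^2(\R^d)\to\ell^2(\Lambda)$ is bounded, then $G(\Lambda,g)$ is a frame when $C_{\Lambda,g}$ is bounded below, and a Riesz sequence when $C^*_{\Lambda,g}$ is bounded below. Both properties survive a small change of $C_{\Lambda,g}$ in operator norm. They also survive multiplying the vectors by phases, that is, by scalars of modulus one. Recall that $\pi(z)\pi(z')$ equals $\pi(z+z')$ up to a phase.

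Put $m=2d+2$ and define a continuous norm $p$ on $\CS(\R^d)$ by
\[p(g)^2=\sum_{|\alpha|\le m}\|(1+|t|)^m\partial^\alpha g\|_2^2 .\]
Let $g,h\in\CS(\R^d)$. Since $1+|x|\le(1+|t|)(1+|t-x|)$, we have $(1+|x|)^m|\langle g,\pi(x,\omega)h\rangle|\le p(g)p(h)$. Integrating by parts $m$ times in $t_j$ gives $|\omega_j|^m|\langle g,\pi(x,\omega)h\rangle|\lesssim p(g)p(h)$. Hence
\begin{equation}\label{eq:decay}
|\langle\pi(z)g,\pi(z')h\rangle|\lesssim p(g)p(h)(1+|z-z'|)^{-m}.
\end{equation}
For a map $g\colon\Lambda\to\CS(\R^d)$ we put $p(g)=\sup_\lambda p(g_\lambda)$.

\begin{lem}\label{lem:schur}
Let $\Lambda,\Gamma\subset\R^{2d}$ be relatively separated, and let $g\colon\Lambda\to\CS(\R^d)$ and $h\colon\Gamma\to\CS(\R^d)$ satisfy $p(g),p(h)<\infty$. Then
\[\|C_{\Lambda,g}\|\lesssim\rel(\Lambda)^{1/2}p(g),\qquad
\|C_{\Lambda,g}C_{\Gamma,h}^*\|\lesssim\frac{\rel(\Lambda)^{1/2}\rel(\Gamma)^{1/2}\,p(g)p(h)}{1+\dist(\Lambda,\Gamma)}.\]
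\end{lem}

\begin{proof}
By \eqref{eq:decay},
\[|\langle\pi(\gamma)h_\gamma,\pi(\lambda)g_\lambda\rangle|\lesssim\frac{p(g)p(h)}{1+\dist(\Lambda,\Gamma)}\,(1+|\lambda-\gamma|)^{-2d-1}.\]
Also $\sum_{\lambda\in\Lambda}(1+|\lambda-z|)^{-2d-1}\lesssim\rel(\Lambda)$ for all $z$, and likewise for $\Gamma$. By Schur's test, the matrix $(\langle\pi(\gamma)h_\gamma,\pi(\lambda)g_\lambda\rangle)_{\lambda,\gamma}$ satisfies the second bound. For $(\Gamma,h)=(\Lambda,g)$ it is the Gram matrix of $G(\Lambda,g)$, which gives the first bound. In general it is the matrix of $C_{\Lambda,g}C_{\Gamma,h}^*$.
\end{proof}

Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. Feichtinger's algebra $M^1(\R^d)$ consists of the $h\in L^2(\R^d)$ for which $\|h\|_{M^1}=\int|\langle h,\pi(z)\varphi\rangle|\,dz$ is finite. We use two textbook facts, and only to pass from Schwartz windows to $M^1$ windows: $\CS(\R^d)$ is a dense subspace of $M^1(\R^d)$, and $h=\int\langle h,\pi(z)\varphi\rangle\pi(z)\varphi\,dz$ weakly for all $h\in L^2(\R^d)$ \cite[Chapters 3 and 11]{G01}. The second fact, Minkowski's inequality and Lemma \ref{lem:schur} give
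\begin{equation}\label{eq:M1}
\|C_{\Lambda,h}\|\le\|h\|_{M^1}\sup_z\|C_{\Lambda+z,\varphi}\|\lesssim\rel(\Lambda)^{1/2}\|h\|_{M^1},\qquad h\in M^1(\R^d).
\end{equation}

Our reference systems live on the lattices $\Gamma_a=a\Z^d\times\Z^d$, which have density $a^{-d}$. The construction is that of Daubechies, Grossmann and Meyer \cite{DGM}.

\begin{lem}\label{lem:model}
For every positive $a\ne1$ there is $\psi\in C_c^\infty(\R^d)$ such that $G(\Gamma_a,\psi)$ is a Parseval frame if $a<1$, and is orthonormal if $a>1$.
\end{lem}

\begin{proof}
Let $b=\min(a,1)$ and $b'=\max(a,1)$. Take a real $\phi\in C_c^\infty((0,b')^d)$ without zeros on some closed cube of side $b$. Put $\psi=\phi\,(\sum_{k\in\Z^d}\phi(\cdot-bk)^2)^{-1/2}$, so that $\sum_k\psi(t-bk)^2=1$.

If $a<1$, Parseval's identity on the cube $ak+(0,1)^d$ gives
\[\sum_{l\in\Z^d}|\langle f,\pi(ak,l)\psi\rangle|^2=\int|f(t)|^2\psi(t-ak)^2\,dt,\]
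and the sum over $k$ is $\|f\|_2^2$. If $a>1$, the functions $\psi(\cdot-ak)$ have disjoint supports, and $\int\psi(t)^2e^{2\pi ilt}dt=\int_{[0,1]^d}e^{2\pi ilt}dt$ for $l\in\Z^d$. This gives orthonormality.
\end{proof}

\subsection{Point sets and their densities}
Beurling densities do not depend on the shape of the test sets, as Landau \cite{Lan} observed.

\begin{lem}\label{lem:density}
Let $\Lambda\subset\R^{2d}$ be relatively separated and let $\eps>0$. There is $L>0$ such that
\[D^-(\Lambda)-\eps\le\frac{|\Lambda\cap V|}{\vol V}\le D^+(\Lambda)+\eps\]
for every bounded convex set $V$ containing a ball of radius $L$. Consequently $D^\pm(M\Lambda)=|\det M|^{-1}D^\pm(\Lambda)$ for every invertible matrix $M$.
\end{lem}

\begin{proof}
Choose $R$ so that all balls of radius $R$ satisfy the inequalities with $\eps/2$. Let $L>R$ and $\theta=R/L$. Translating $\Lambda$ and $V$ together, assume $B(0,L)\subset V$. By convexity,
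\begin{equation}\label{eq:convex}
(1-\theta)V+B(0,R)\subset V,\qquad V+B(0,R)\subset(1+\theta)V.
\end{equation}
Fubini's theorem now gives
\[\int_{(1-\theta)V}\frac{|\Lambda\cap B(z,R)|}{\vol B(0,R)}\,dz\le|\Lambda\cap V|\le\int_{(1+\theta)V}\frac{|\Lambda\cap B(z,R)|}{\vol B(0,R)}\,dz,\]
and the first claim follows when $\theta$ is small. Taking ellipsoids for $V$, we get $|\det M|D^-(M\Lambda)\ge D^-(\Lambda)$ and $|\det M|D^+(M\Lambda)\le D^+(\Lambda)$. The same argument for $M\Lambda$ and $M^{-1}$ gives the reverse inequalities.
\end{proof}

\section{Constructing full Gabor frames and full Riesz sequences}\label{sec:existence}

In this section we show that the density conditions in Theorem~A are sufficient.

\begin{thm}\label{thm:existence}
Let $\Lambda\subset\R^{2d}$ be relatively separated.
\begin{enumerate}[label=(\roman*)]
\item If $D^-(\Lambda)>1$, then there is a full Gabor frame on $\Lambda$.
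\item If $D^+(\Lambda)<1$, then there is a full Riesz sequence on $\Lambda$.
\end{enumerate}
In both cases the windows can be taken to be time-frequency shifts of one function in $C_c^\infty(\R^d)$.
\end{thm}

\begin{proof}
Choose $a$ with $1<a^{-d}<D^-(\Lambda)$ in case (i), and with $D^+(\Lambda)<a^{-d}<1$ in case (ii). Take $\psi$ from Lemma \ref{lem:model}. Tile $\R^{2d}$ by the translates of $Q=[0,Na)^d\times[0,N)^d$ under $N\Gamma_a$, where $N$ is a large integer. Each box contains exactly $N^{2d}=a^{-d}\vol Q$ points of $\Gamma_a$. By Lemma \ref{lem:density}, it contains at least that many points of $\Lambda$ in case (i), and at most that many in case (ii).

In each box, pair points of $\Lambda$ with points of $\Gamma_a$ until one of the two sets is used up. Put $u_\lambda=\gamma-\lambda$ if $\lambda$ is paired with $\gamma$, and $u_\lambda=0$ if $\lambda$ is unpaired. Let $h_\lambda=\pi(u_\lambda)\psi$. The $u_\lambda$ are bounded and $u\mapsto\pi(u)\psi$ is continuous into $\CS(\R^d)$, so the set $\{h_\lambda\}$ is totally bounded for $p$. In particular $C_{\Lambda,h}$ is bounded, by Lemma \ref{lem:schur}.

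If $\lambda$ is paired with $\gamma$, then $\pi(\lambda)h_\lambda$ equals $\pi(\gamma)\psi$ up to a phase. In case (i) every $\gamma$ is paired, so $G(\Lambda,h)$ contains a Parseval frame and is a frame. In case (ii) every $\lambda$ is paired, so $G(\Lambda,h)$ is orthonormal.

Finally, choose a finite $\eps$-net in $\{h_\lambda\}$ for $p$, and let $g_\lambda$ be a member of the net nearest to $h_\lambda$. Then $G(\Lambda,g)$ is a full Gabor system, and $\|C_{\Lambda,g}-C_{\Lambda,h}\|\lesssim\rel(\Lambda)^{1/2}\eps$ by Lemma \ref{lem:schur}. For small $\eps$ it is therefore a frame in case (i) and a Riesz sequence in case (ii).
\end{proof}

\section{Strict density inequalities for full Gabor frames and full Riesz sequences}\label{sec:BL}

We now show that the density conditions are necessary. We begin with the comparison principle; see \cite{RS,CDH,Pf} for earlier forms.

\begin{lem}\label{lem:comparison}
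Let $G(\Lambda,g)$ be a full Gabor frame and $G(\Gamma,h)$ a full Riesz sequence, both on relatively separated sets and with Schwartz windows. Then $D^-(\Gamma)\le D^-(\Lambda)$ and $D^+(\Gamma)\le D^+(\Lambda)$.
\end{lem}

\begin{proof}
The operator $T=C_{\Lambda,g}C_{\Gamma,h}^*$ is bounded below by some $A>0$, because both factors are bounded below. Suppose that $|\Gamma\cap B(z,R)|>|\Lambda\cap B(z,R+\rho)|$ for some $z$ and some $R,\rho>0$. Counting dimensions, we find a unit vector $c$ supported in $\Gamma\cap B(z,R)$ such that $Tc$ vanishes on $\Lambda\cap B(z,R+\rho)$. Lemma \ref{lem:schur}, applied to $\Lambda\setminus B(z,R+\rho)$ and $\Gamma\cap B(z,R)$, gives
\[A\le\|Tc\|_2\le K/(1+\rho),\]
where $K$ does not depend on $z$, $R$ or $\rho$. This is impossible for $\rho=K/A$. For that $\rho$ we thus have $|\Gamma\cap B(z,R)|\le|\Lambda\cap B(z,R+\rho)|$ for all $z$ and $R$, and both inequalities follow.
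\end{proof}

For $\kappa>0$ let $\Lambda^\kappa=\{(\kappa x,\omega):(x,\omega)\in\Lambda\}$. We index $\Lambda^\kappa$ by $\Lambda$, so each point keeps its window when it moves. The next proof rests on a simple observation: on a region of width $1/\delta$, dilation by $1\pm\delta^2$ differs from a translation by only $O(\delta)$. We therefore cut into pieces of that width, translate each piece, and average over the position of the cutoff.

\begin{prop}\label{prop:dilation}
Let $G(\Lambda,g)$ be a full Gabor system with Schwartz windows on a relatively separated set.
\begin{enumerate}[label=(\roman*)]
\item If it is a frame, then so is $G(\Lambda^\kappa,g)$ for all $\kappa>1$ close to $1$.
\item If it is a Riesz sequence, then so is $G(\Lambda^\kappa,g)$ for all $\kappa<1$ close to $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a real $\chi\in\CS(\R^d)$ with $\|\chi\|_2=1$. For $0<\delta<1/2$ and $v\in\R^d$, put
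\begin{align*}
\kappa&=1+\delta^2,& g^v_\lambda(t)&=g_\lambda(t+\delta v)\,\chi(\kappa v+\delta t)&&\text{in case (i)},\\
\kappa&=1-\delta^2,& g^v_\lambda(t)&=g_\lambda\Big(\frac{t+\delta v}{\kappa}\Big)\,\chi\Big(\frac{v+\delta t}{\kappa}\Big)&&\text{in case (ii)}.
\end{align*}
In both cases $(t,v)\mapsto g_\lambda^v(t)$ is $g_\lambda\otimes\chi$ composed with a linear map that tends to the identity as $\delta\to0$. It therefore tends to $g_\lambda\otimes\chi$ in $\CS(\R^{2d})$. There are only finitely many windows, so $\int p(g^v-\chi(v)g)^2\,dv\to0$. Since $\rel(\Lambda^\kappa)\le2^d\rel(\Lambda)$, Lemma \ref{lem:schur} shows that $C_{\Lambda^\kappa,g}$ is bounded and that
\begin{equation}\label{eq:error}
\eta(\delta):=\Big(\int_{\R^d}\|C_{\Lambda^\kappa,g^v}-\chi(v)C_{\Lambda^\kappa,g}\|^2\,dv\Big)^{1/2}\longrightarrow0\qquad(\delta\to0).
\end{equation}
Below, $\lambda=(x,\omega)$ denotes a point of $\Lambda$.

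(i) Let $A>0$ be a lower bound for $C_{\Lambda,g}$. For $f\in L^2(\R^d)$ and $s\in\R^d$ put
\[f_s(t)=f(t+\delta s)\,\chi(\delta t-s).\]
Replacing $t$ by $t-\delta s$ shows that $\int\|f_s\|_2^2\,ds=\kappa^{-d}\|f\|_2^2$, and also that
\[|\langle f_s,\pi(\lambda)g_\lambda\rangle|
=\Big|\int f(t)\,\chi(\delta t-\kappa s)\,\overline{g_\lambda(t-x-\delta s)}\,e^{-2\pi i\omega t}\,dt\Big|
=|\langle f,\pi(\kappa x,\omega)g_\lambda^{\delta x-s}\rangle|.\]
Square this, integrate in $s$, substitute $v=\delta x-s$, and then sum over $\lambda$. We obtain
\begin{equation}\label{eq:frameid}
\int\|C_{\Lambda^\kappa,g^v}f\|_2^2\,dv=\int\|C_{\Lambda,g}f_s\|_2^2\,ds.
\end{equation}
The right side is at least $A^2\kappa^{-d}\|f\|_2^2$. As $\|\chi\|_2=1$, the triangle inequality in $L^2(\R^d;\ell^2(\Lambda))$ gives
\[\|C_{\Lambda^\kappa,g}f\|_2\ge\big(A\kappa^{-d/2}-\eta(\delta)\big)\|f\|_2 .\]
By \eqref{eq:error}, the constant is positive for small $\delta$.

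(ii) Let $A>0$ be a lower bound for $C^*_{\Lambda,g}$. For a finitely supported sequence $c$ and $s\in\R^d$ put
\[c^s_\lambda=c_\lambda\,\chi(s-\delta x)\,e^{-2\pi i\delta\omega s},\]
so that $\int\|c^s\|_2^2\,ds=\|c\|_2^2$. By definition $g_\lambda^{s-\delta t}(t-\delta s-\kappa x)=g_\lambda(t-x)\chi(s-\delta x)$, and hence
\[(C^*_{\Lambda^\kappa,g^{v}}c)(t')=(C^*_{\Lambda,g}c^s)(t)\qquad\text{for }(t',v)=(t-\delta s,\ s-\delta t).\]
The map $(t,s)\mapsto(t',v)$ has determinant $\kappa^d$. Integrating the squared moduli gives
\begin{equation}\label{eq:rieszid}
\int\|C^*_{\Lambda^\kappa,g^v}c\|_2^2\,dv=\kappa^d\int\|C^*_{\Lambda,g}c^s\|_2^2\,ds.
\end{equation}
The right side is at least $A^2\kappa^d\|c\|_2^2$. As in (i), we get $\|C^*_{\Lambda^\kappa,g}c\|_2\ge(A\kappa^{d/2}-\eta(\delta))\|c\|_2$, and the constant is positive for small $\delta$.
\end{proof}

\begin{thm}\label{thm:BL}
Let $\Lambda=\bigsqcup_{i=1}^n\Lambda_i\subset\R^{2d}$ be discrete and let $\vec g\in M^1(\R^d)^n$.
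\begin{enumerate}[label=(\roman*)]
\item If $G_F(\Lambda,\vec g)$ is a frame, then $D^-(\Lambda)>1$.
\item If $G_F(\Lambda,\vec g)$ is a Riesz sequence, then $D^+(\Lambda)<1$.
\end{enumerate}
\end{thm}

\begin{proof}
Discard the sets $\Lambda_i$ with $g_i=0$. In (i) this cannot increase $D^-(\Lambda)$, and in (ii) these sets are empty. In both cases the analysis operator $C$ is bounded. Choose $r>0$ such that $|\langle g_i,\pi(u)g_i\rangle|\ge\|g_i\|_2^2/2$ for $|u|<r$ and all $i$. Applying $C$ to $\pi(z)g_i$ gives $|\Lambda_i\cap B(z,r)|\le4\|C\|^2/\|g_i\|_2^2$ for all $z$. Thus $\Lambda$ is relatively separated.

By \eqref{eq:M1}, replacing each $g_i$ by a Schwartz function close to it in $M^1$ changes $C$ by as little as we wish. So we may assume that all windows are Schwartz functions.

(i) By Proposition \ref{prop:dilation}, $G(\Lambda^\kappa,g)$ is a frame for some $\kappa>1$. Take $1<a<\kappa$ and compare this frame with the orthonormal system on $\Gamma_a$ from Lemma \ref{lem:model}. Lemmas \ref{lem:density} and \ref{lem:comparison} give
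\[D^-(\Lambda)=\kappa^dD^-(\Lambda^\kappa)\ge(\kappa/a)^d>1.\]

(ii) Now $G(\Lambda^\kappa,g)$ is a Riesz sequence for some $\kappa<1$. Take $\kappa<a<1$ and compare it with the Parseval frame on $\Gamma_a$. This gives
\[D^+(\Lambda)=\kappa^dD^+(\Lambda^\kappa)\le(\kappa/a)^d<1.\qedhere\]
\end{proof}

Theorems \ref{thm:existence} and \ref{thm:BL} together prove Theorem~A.

\section{Supplement: locally determined windows for aperiodic Delone sets}\label{sec:local}

This section is not needed for Theorem~A. Let $\Lambda$ be a Delone set, that is, uniformly separated and relatively dense. The \textit{$R$-patch} of $\lambda\in\Lambda$ is $(\Lambda-\lambda)\cap B(0,R)$, and FLC means that there are finitely many $R$-patches for each $R$. An FLC set $\Lambda$ is \textit{aperiodic} if no set that agrees on every ball with some translate of $\Lambda$ has a nonzero period. Call a map on $\Lambda$ \textit{local} if, for some $R$, its value at a point depends only on the $R$-patch of that point. Under FLC, a local map has finitely many values.

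The windows constructed in \cite{LMZ} are local. To obtain this, we replace the boxes of Section \ref{sec:existence} by the Voronoi cells of a marker set, a standard device in Cantor dynamics (see \cite{GMPS}). Each cell gets its own translate of the lattice. The result is a quilted system in the sense of D\"orfler \cite{Do}, and the frame estimate below is an instance of Romero's surgery principle \cite{Ro}.

\begin{prop}\label{prop:local}
If $\Lambda$ is an aperiodic FLC Delone set, then the map $\lambda\mapsto g_\lambda$ in Theorem \ref{thm:existence} can be chosen local.
\end{prop}

\begin{proof}
Take $a$ and $\psi$ as in the proof of Theorem \ref{thm:existence}, and write $e_z=\pi(z)\psi$. We choose $\rho$ large depending on $a$ and $\psi$, and then $L$ much larger than $\rho$.

There is $R$ such that distinct points of $\Lambda$ at distance less than $L$ have distinct $R$-patches. Otherwise FLC would give a vector $u\ne0$ and points $\lambda_k,\lambda_k+u\in\Lambda$ with equal $k$-patches for all $k$. A subsequence of $\Lambda-\lambda_k$ would then stabilize on every ball to a set with period $u$. Now go through the finitely many $R$-patches in turn. At each step select all points that have the current patch and lie at distance at least $L$ from the points selected earlier. The selected set $Y$ is $L$-separated and relatively dense, and its indicator function is local.

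Let $V_y$, $y\in Y$, be the Voronoi cells of $Y$, with ties resolved in favor of the lexicographically least center. They partition $\R^{2d}$, are convex, have uniformly bounded diameter, and satisfy $B(y,L/2)\subset V_y$. Put
\[\Gamma^y=y+\big(\Gamma_a\cap(1\pm2\rho/L)(V_y-y)\big),\]
with the sign $+$ in case (i) and $-$ in case (ii). For large $L$, Lemma \ref{lem:density} gives $|\Gamma^y|\le|\Lambda\cap V_y|$ in case (i) and the reverse inequality in case (ii). Pair these two sets by a rule that depends only on $V_y-y$ and $(\Lambda\cap V_y)-y$, using up the smaller set. Put $g_\lambda=\pi(\gamma-\lambda)\psi$ if $\lambda$ is paired with $\gamma$, and $g_\lambda=\psi$ otherwise. This map is local, so $C_{\Lambda,g}$ is bounded. It remains to prove the lower frame or Riesz bound for the family $(e_\gamma)_{y\in Y,\,\gamma\in\Gamma^y}$.

(i) For $f\in L^2(\R^d)$ put $f_y=\sum_{\gamma\in\Gamma^y}\langle f,e_\gamma\rangle e_\gamma$. For $\mu\in\Gamma_a\cap V_y$, expansion in the Parseval frame $G(y+\Gamma_a,\psi)$ gives
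\[\langle f,e_\mu\rangle=\langle f_y,e_\mu\rangle+\langle f,\pi(\mu)r_\mu\rangle,\qquad
r_\mu=\sum_{\gamma\in(y+\Gamma_a)\setminus\Gamma^y}\langle e_\mu,e_\gamma\rangle\,\pi(\mu)^{-1}e_\gamma.\]
In this sum $|\gamma-\mu|\ge\rho$, by convexity as in \eqref{eq:convex}. The coefficients decay faster than any power of $|\gamma-\mu|$, since the proof of \eqref{eq:decay} works for every $m$. Each Schwartz seminorm of $\pi(\mu)^{-1}e_\gamma$ grows at most polynomially in $|\gamma-\mu|$. Hence $r_\mu\in\CS(\R^d)$, and $p(r)\to0$ as $\rho\to\infty$, uniformly in $L$ and $Y$. For large $\rho$, Lemma \ref{lem:schur} gives $\|C_{\Gamma_a,r}\|\le1/2$, and then
\[\tfrac14\|f\|_2^2\le\sum_{y}\sum_{\mu\in\Gamma_a\cap V_y}|\langle f_y,e_\mu\rangle|^2\le\sum_y\|f_y\|_2^2\le\sum_y\sum_{\gamma\in\Gamma^y}|\langle f,e_\gamma\rangle|^2.\]

(ii) Each family $(e_\gamma)_{\gamma\in\Gamma^y}$ is orthonormal, and different sets $\Gamma^y$ are at distance at least $\rho$, again as in \eqref{eq:convex}. In particular $\rel(\bigcup_y\Gamma^y)\le\rel(\Gamma_a)$ for large $\rho$. By \eqref{eq:decay} and Schur's test, the Gram matrix differs from the identity by $O(1/\rho)$ in norm, uniformly in $L$ and $Y$. This gives the lower Riesz bound.
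\end{proof}

\begin{rmk}
Aperiodicity plays no role in Theorem~A, but it cannot be dropped from Proposition \ref{prop:local}. A local map on a lattice is constant, and the lattice $\Z^3\times\frac12\Z$ has density $2$ but admits no Gabor frame with a single Schwartz window \cite{CP}; see also \cite{DLT}.
\end{rmk}

\end{document}
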